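# Loxodromic elements for arbitrary actions of surface homeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed orientable surface of genus at least 2. We show that three properties of $f\in\mathrm{Homeo}_0(S)$ coincide:

- $f$ is loxodromic for some action of $\mathrm{Homeo}_0(S)$ on a Gromov hyperbolic space;
- the rotation speed of $f$ is bounded away from zero over all hyperbolic metrics on $S$;
- $f$ has periodic orbits whose closed geodesics cross.

No single action makes all these elements loxodromic. On the torus, by contrast, the fine curve graph detects every element that is loxodromic for some action.

## 1. Introduction

Throughout, $S$ is a closed orientable surface of genus $g\ge1$, and $G=\mathrm{Homeo}_0(S)$ is the group of its homeomorphisms isotopic to the identity. A *hyperbolic action* is an isometric action of $G$ on a geodesic $\delta$-hyperbolic space $X$, with $\delta>0$. Neither properness of $X$ nor continuity of the action is assumed. An element $f$ is *loxodromic* when its translation length
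$$\tau_X(f)=\lim_{n\to\infty}\tfrac1n\, d_X(x,f^nx)$$
is positive.

**Definition 1.** An element of $G$ is a *generalized loxodromic* if it is loxodromic for at least one hyperbolic action of $G$. A hyperbolic action is *universal* if it makes every generalized loxodromic loxodromic.

The terms are borrowed from Osin [Osi], who uses them for acylindrical actions.

The basic hyperbolic action of $G$ is the one on the fine curve graph $C^\dagger(S)$ of Bowden, Hensel and Webb [BHW]. Its loxodromic elements are known.

**Theorem 2** ([BHMMW, Theorem 1.3]). *An element of $\mathrm{Homeo}_0(\mathbb T^2)$ is loxodromic on $C^\dagger(\mathbb T^2)$ if and only if its rotation set has nonempty interior.*

For $g\geq2$, Guihéneuf and Militon [GM2] obtained the same criterion with the ergodic homological rotation set.

These results concern one action, and other actions can see more. Jia and Long [JL] construct homeomorphisms that preserve a proper subsurface and have positive stable commutator length. Such a map has bounded orbits in $C^\dagger(S)$. Yet some homogeneous quasimorphism is nonzero on it, so it is loxodromic on a quasi-line [ABO]. This leaves the problem of determining all the generalized loxodromics of $G$, which we solve here.

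Suppose $g\ge2$, and let $\tilde f$ be the lift of $f$ to the universal cover that commutes with the deck group. For a hyperbolic metric $m$ on $S$, put
$$\|f\|_m=\max_x d_m(x,\tilde f(x)),\qquad \vartheta_m(f)=\lim_{n\to\infty}\tfrac1n\|f^n\|_m,\qquad \vartheta_*(f)=\inf_m\vartheta_m(f).$$
If $\tilde f^q(x)=a x$ for some $q\geq1$ and some deck transformation $a\ne1$, the axis of $a$ projects to the *closed geodesic* of the corresponding periodic point. Two geodesics of $S$, possibly equal, *cross* if they have lifts that meet transversely.

**Theorem A.** *Let $g\ge 2$ and $f\in G$. The following are equivalent.*

1. *The map $f$ is a generalized loxodromic.*
2. *$\vartheta_*(f)>0$.*
3. *The map $f$ has two periodic points, possibly equal, whose closed geodesics cross.*
4. *For some homomorphism $\Phi:G\to\mathrm{Homeo}_0(\mathbb T^2)$, the rotation set of $\Phi(f)$ has nonempty interior.*

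The main step is a bound that holds for all actions at once.

**Theorem B.** *For each $g\ge2$ there is a constant $C$ with the following property. For every action of $G$ on a $\delta$-hyperbolic space $X$, every homogeneous quasimorphism $q$ on $G$ of defect $D(q)$, and every $f\in G$,*
$$\tau_X(f)\le C\,\delta\,\vartheta_*(f)\qquad\text{and}\qquad |q(f)|\le C\,D(q)\,\vartheta_*(f).$$

We also decide when one action is enough.

**Theorem C.** *The action of $\mathrm{Homeo}_0(\mathbb T^2)$ on $C^\dagger(\mathbb T^2)$ is universal. For $g\ge2$, the group $G$ has no universal hyperbolic action.*

**Example 3.** Push a point along a self-crossing closed geodesic inside a one-holed torus of $S$. The resulting map fixes a vertex of $C^\dagger(S)$, but it is a generalized loxodromic.

On the other hand, a map supported in an annulus is never a generalized loxodromic. It may still have infinite entropy, and satisfy $\vartheta_m>0$ for every $m$.

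### Plan of the proof

Theorem A is proved along the cycle
$$3\Longrightarrow4\Longrightarrow1\Longrightarrow2\Longrightarrow3 .$$

The implication $4\Rightarrow1$ follows from Theorem 2, by letting $G$ act on $C^\dagger(\mathbb T^2)$ through $\Phi$.

The implication $3\Rightarrow4$ uses an infinite cover of $S$ and is proved in Section 4.

The implications $1\Rightarrow2\Rightarrow3$ occupy Section 5. The first is contained in Theorem B. It rests on the fragmentation estimate of Section 3, whose multiplicative constant does not depend on the metric. The second uses results of García-Sassi, Guihéneuf and Lessa, recalled in Section 2.

Theorem C is proved in Section 6.

## 2. Some known results about speeds, fragmentation and isometries

Let $g\ge2$ and let $\mu$ be an ergodic $f$-invariant probability measure. By Kingman's theorem, $\frac1n d_m(\tilde x,\tilde f^n(\tilde x))$ converges for $\mu$-almost every $x$ to a constant $\vartheta_m(\mu)$. By [Sch],
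$$\vartheta_m(f)=\sup_{\mu\text{ ergodic}}\vartheta_m(\mu).\tag{2.1}$$
Hyperbolic metrics on $S$ are pairwise bi-Lipschitz, so positivity of $\vartheta_m(\mu)$ does not depend on $m$. We fix a reference metric $m_0$.

**Theorem 4** ([GGL, Theorems B, D, E and Section 5]). *Let $\mu,\nu$ be ergodic measures of positive speed, possibly equal.*

1. *Almost every $x$ for $\mu$ has a tracking geodesic. This is a unit speed $m_0$-geodesic $\gamma_x$ such that, for suitable lifts,*
$$d_{m_0}\big(\tilde f^n(\tilde x),\tilde\gamma_x(n\vartheta_{m_0}(\mu))\big)=o(|n|)\quad\text{as } n\to\pm\infty.$$
2. *The closure of $\dot\gamma_x(\mathbb R)$ in $T^1S$ is almost surely a fixed set $\Lambda_\mu$.*
3. *If a geodesic of $\Lambda_\mu$ crosses a geodesic of $\Lambda_\nu$, then $f$ has positive topological entropy. Moreover, typical tracking geodesics of $\mu$ and of $\nu$ are then accumulated in $T^1S$ by closed geodesics of periodic points of $f$.*

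Crossing is an open condition, so the hypothesis of item 3 implies condition 3 of Theorem A.

For an open set $U\subset S$, let $G_U$ be the group of time-one maps of isotopies compactly supported in $U$. For a finite open cover $\mathcal U$, let $|f|_{\mathcal U}$ be the word length of $f$ with respect to $\bigcup_{U\in\mathcal U}G_U$. Set $|f|^\infty_{\mathcal U}=\lim\frac1n|f^n|_{\mathcal U}$.

**Theorem 5** (Militon [Mil]; see also [MR]). *Let $g\ge1$. Fix a Riemannian metric, a finite open cover $\mathcal U$ and $R>0$. Then $|\cdot|_{\mathcal U}$ is bounded on the set of $f\in G$ that have a lift commuting with the deck group and moving every point by at most $R$.*

Finally, we use three standard facts about a group $H$ acting on a $\delta$-hyperbolic space $X$; see [Gro], [CCMT, Section 3] and [BH, III.$\Gamma$.3.3]. Here $c$ is a universal constant.

- **(H1)** If $H$ has bounded orbits, it has an orbit of diameter at most $c\delta$.
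- **(H2)** If $H$ has unbounded orbits and no loxodromic element, its limit set is a single point of $\partial X$.
- **(H3)** If $H$ fixes a point of $\partial X$, the Busemann quasimorphism $\beta:H\to\mathbb R$ is homogeneous, has defect at most $c\delta$, and satisfies $|\beta|=\tau_X$.

## 3. A fragmentation estimate uniform in the metric

By an *annulus* we mean the interior of an embedded compact annulus with noncontractible core.

**Definition 6.** A finite open cover of $S$ is *admissible* if any two of its members, possibly equal, are disjoint or lie in a common annulus.

**Proposition 7.** *For each $g\ge2$ there are constants $N,K$ such that every hyperbolic metric $m$ on $S$ has an admissible cover $\mathcal U$, with at most $N$ members, for which*
$$|f|^\infty_{\mathcal U}\le K\,\vartheta_m(f)\qquad\text{for all }f\in G.$$

For a fixed metric, a linear bound is due to Militon [Mil]. We need the constant to stay bounded as $m$ degenerates. We obtain this by Birkhoff curve shortening, in the disc flow form of Hass and Scott [HS], treating each thin collar in a single step.

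**The cover.** Let $\mathrm{sys}(x)$ be the length of the shortest noncontractible loop based at $x$. This function is 2-Lipschitz. For $t\le1$, the set $\{\mathrm{sys}<t\}$ is a disjoint union of at most $3g-3$ metric tubular neighbourhoods of simple closed geodesics [Bus, Chapter 4].

Put $r=1/100$, and let $\{x_i\}$ be a maximal $r$-separated subset of $\{\mathrm{sys}\ge1/4\}$. The members of $\mathcal U$ are:

- the balls $B(x_i,4r)$;
- the *collars*, meaning the components of $\{\mathrm{sys}<1/2\}$ whose core has length less than $1/4$.

An area count bounds their number by some $N=N(g)$.

Two balls that meet lie in a ball $B(x_i,12r)$. The closure of this ball is an embedded disc, so it lies in an annulus. A ball and a collar that meet lie in one component of $\{\mathrm{sys}<3/4\}$. Distinct collars are disjoint.

A *working domain* of $B(x_i,4r)$ is a concentric closed ball of radius in $(3r,4r)$. A working domain of a collar is its intersection with $\{\mathrm{sys}\le t\}$, for some $t\in(1/3,1/2)$. The lifts of a working domain to $\mathbb H^2$ are strictly convex. Moreover:

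$(*)$ *For each $x\in S$ there is $U\in\mathcal U$ such that $B(x,r)$ lies in the interior of every working domain of $U$.*

Indeed, if $\mathrm{sys}(x)\ge1/4$, then $B(x,r)\subset B(x_i,2r)$ for some $i$. Otherwise $x$ lies in a collar and $\mathrm{sys}<1/4+2r<1/3$ on $B(x,r)$. In particular $\mathcal U$ covers $S$, so it is admissible.

**Straightening.** Choose simple closed geodesics $\alpha_0,\beta_0$ that fill $S$, neither being the core of a collar. Call $h\in G$ *tame* if $\alpha=h(\alpha_0)$ and $\beta=h(\beta_0)$ are piecewise smooth.

Let $h$ be tame and $U\in\mathcal U$. By Sard's theorem, $U$ has a working domain $D$ whose boundary is transverse to $\alpha$ and $\beta$, and avoids their corners and their intersection points. Neither curve is contained in $D$, so each meets $D$ in finitely many arcs. The *straightening* of such an arc is the geodesic arc homotopic to it relative to its endpoints. It lies in $D$.

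**Lemma 8.** *There is $s\in G_U$, isotopic to the identity with support in $D$, that sends each arc of $\alpha\cap D$ and of $\beta\cap D$ to its straightening.*

*Proof.* Consider the lifted arcs in one lift of $D$. Two arcs coming from the same curve are disjoint. An arc of $\alpha$ and an arc of $\beta$ meet at most once, and cross if they meet, because this holds for the lifts of $\alpha_0$ and $\beta_0$.

Thus two lifted arcs meet exactly when their endpoints are linked, and the same is true of the geodesic chords. In particular the straightened arcs of each curve are simple and pairwise disjoint.

Two systems of disjoint arcs that are homotopic relative to their endpoints are ambient isotopic relative to the boundary [Eps]. We may therefore assume that $\alpha\cap D$ is already straight.

The endpoints determine which lifted arcs meet a given lifted arc, and in which order. So, by sliding along the arcs of $\alpha$, we can bring the points of $\alpha\cap\beta\cap D$ to the corresponding points of the straightened picture.

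Now cut $D$ along $\alpha$. In each piece, the subarcs of $\beta$ and those of its straightening have lifts with the same endpoints, so they are homotopic relative to their endpoints. A last isotopy in each piece finishes the proof. ∎

The map $sh$ is again tame. A *round* consists of performing this operation once for each member of $\mathcal U$, in some order. To measure its effect, set
$$E(h)=\max_\ell\ \max_{p\in\tilde h(\ell)}\ \sinh d_m(p,\ell),$$
where $\ell$ runs over the lifts of $\alpha_0$ and $\beta_0$. Note that $E(h)\le e^{\|h\|_m}$.

**Lemma 9.** *If a round turns $h$ into $h'$, then $E(h')\le E(h)/\cosh(r/N)$.*

*Proof.* Fix $\ell$ and put $u=\sinh d_m(\cdot,\ell)$. Along a unit speed geodesic, the hyperbolic sine of the signed distance to $\ell$ has the form $a\cosh t+b\sinh t$. On one of the two half-lines $t\geq 0$ and $t\leq 0$, its absolute value is at least $|a|\cosh t$. Hence, for each point $p$ of a geodesic segment, one endpoint $p'$ satisfies
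$$u(p')\ge u(p)\cosh d_m(p,p').\tag{3.1}$$

Let $D_1,\dots,D_k$, with $k\le N$, be the domains used in the round. Let $c_0=\tilde h(\ell),c_1,\dots,c_k=\tilde h'(\ell)$ be the successive curves. Given $p_k\in c_k$, we define $p_{j-1}\in c_{j-1}$ backwards.

- If $p_j$ does not project into $\operatorname{int}D_j$, put $p_{j-1}=p_j$.
- Otherwise $p_j$ lies on a straightened arc, and $p_{j-1}$ is the endpoint given by (3.1).

In both cases $p_{j-1}$ does not project into $\operatorname{int}D_j$, and
$$u(p_{j-1})\ge u(p_j)\cosh d_m(p_j,p_{j-1}).$$

By $(*)$, the ball $B(p_k,r)$ projects into $\operatorname{int}D_j$ for some $j$. Then $d_m(p_k,p_{j-1})\ge r$, so one of the steps has length at least $r/N$. Therefore $E(h)\ge u(p_0)\ge u(p_k)\cosh(r/N)$. ∎

**Lemma 10.** *There is $R$, depending on $m,\alpha_0,\beta_0$, such that $E(h)\le1$ implies $\|h\|_m\le R$.*

*Proof.* Let $H$ be a closed half-plane bounded by a lift $\ell$. The set of points at distance more than 1 from $H$ is connected and misses $\tilde h(\ell)$. It contains points outside $\tilde h(H)$, since $\tilde h$ has finite displacement. So $\tilde h(H)$ lies in the closed 1-neighbourhood of $H$.

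The lifts of $\alpha_0$ and $\beta_0$ cut $\mathbb H^2$ into compact convex polygons, which form finitely many orbits under the deck group. Write such a polygon as $P=H_1\cap\dots\cap H_k$, with one half-plane for each side.

The $H_i$ have no common ideal point, so the intersection of their 1-neighbourhoods is bounded. This intersection contains both $P$ and $\tilde h(P)$. ∎

*Proof of Proposition 7.* Write $f=he$, where $h\in G$ is a diffeomorphism and $\|e\|_m\le1$. By Lemma 9, we reach $E\le1$ from $h$ after at most
$$1+\frac{\|f\|_m+1}{\log\cosh(r/N)}$$
rounds. Each round uses at most $N$ generators.

By Lemma 10 and Theorem 5, the map that remains and the map $e$ have bounded length. Hence
$$|f|_{\mathcal U}\le K\|f\|_m+K',\qquad K=\frac{N}{\log\cosh(r/N)},$$
where $K'$ depends on $m$ but not on $f$. Apply this to $f^n$ and divide by $n$. ∎

## 4. Homeomorphisms with crossing orbits are generalized loxodromics

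We prove $3\Rightarrow4$. A torus obtained by compactifying a cover is also used in [GM1, Section 8].

Suppose that $\tilde f^{q_i}(x_i)=a_ix_i$ for $i=1,2$, and that the axes of $a_1$ and $a_2$ meet transversely. For large $k$, the group $\Gamma=\langle a_1^k,a_2^k\rangle$ is a Schottky group whose two pairs of half-planes alternate on the circle at infinity. So $\mathbb H^2/\Gamma$ is a torus with one end. Its one-point compactification $T$ is a torus, and $[a_1^k],[a_2^k]$ form a basis of $H_1(T,\mathbb Z)$.

For $h\in G$, the lift $\tilde h$ commutes with $\Gamma$. It induces a homeomorphism $\Phi(h)$ of $T$ that fixes the added point $\infty$. An isotopy from the identity to $h$ lifts with uniformly bounded displacement, so it induces an isotopy of $T$ fixing $\infty$. Thus $\Phi$ is a homomorphism $G\to\mathrm{Homeo}_0(T)$.

For this isotopy, the point $\infty$ and the images of $x_1,x_2$ have rotation vectors
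$$0,\qquad \frac{[a_1^k]}{kq_1},\qquad\frac{[a_2^k]}{kq_2}$$
under $\Phi(f)$. These are not collinear. The rotation set is convex [MZ], so it has nonempty interior. ∎

## 5. Homeomorphisms without crossing orbits are never loxodromic

Theorem B, and with it $1\Rightarrow2$, follows by combining Proposition 7 with the next statement and taking the infimum over $m$.

**Proposition 11.** *Let $g\ge1$, and let $\mathcal U$ be an admissible cover with at most $N$ members. For every hyperbolic action, every homogeneous quasimorphism $q$ on $G$, and every $f\in G$,*
$$\tau_X(f)\le C(N)\,\delta\,|f|_{\mathcal U}^\infty\qquad\text{and}\qquad|q(f)|\le D(q)\,|f|_{\mathcal U}^\infty .$$

We first study the groups $G_A$, where $A$ is an annulus. The arguments use commuting conjugates, as in [BIP], [Kot] and [BFG].

**Lemma 12.** *Every homogeneous quasimorphism $q$ on $G_A$ vanishes.*

*Proof.* Let $a,b\in G_A$, with supports in a compact subannulus $B$. Choose $\sigma_1,\dots,\sigma_n\in G_A$ such that the sets $\sigma_i(B)$ are disjoint. Put $a_n=\prod\sigma_ia\sigma_i^{-1}$ and $b_n=\prod\sigma_ib\sigma_i^{-1}$.

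Since $q$ is conjugation invariant and additive on commuting elements,
$$n\,|q(ab)-q(a)-q(b)|=|q(a_nb_n)-q(a_n)-q(b_n)|\le D(q).$$
So $q$ is a homomorphism. But $G_A$ is perfect: it is generated by maps compactly supported in discs, and these are commutators by Anderson's infinite product trick. ∎

**Lemma 13.** *If $G$ fixes no point of $\partial X$, then $G_A$ has bounded orbits.*

*Proof.* Choose $\sigma\in G$ with $\sigma(A)\cap A=\emptyset$. If some $a\in G_A$ were loxodromic, then $G_{\sigma(A)}$ would commute with $a$ and fix its attracting point. By (H3) and Lemma 12, the group $G_{\sigma(A)}$ would contain no loxodromic element. This is absurd, since it contains $\sigma a\sigma^{-1}$.

Suppose now that $G_A$ has unbounded orbits. By (H2), its limit set is a point $\xi$. Let $B$ be an annulus with $\overline B\subset A$. It is the image of $A$ by an element of $G$, so $G_B$ has unbounded orbits too, and its limit set is $\{\xi\}$.

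If $h\in G$ satisfies $h(\overline B)\subset A$, then $hG_Bh^{-1}\subset G_A$, and so $h\xi=\xi$. Such maps form a neighbourhood of the identity, which generates the connected group $G$. Hence $G$ fixes $\xi$, a contradiction. ∎

*Proof of Proposition 11.* By Lemma 12, $q$ vanishes on each $G_U$. So $n|q(f)|\le D(q)|f^n|_{\mathcal U}$, which gives the second inequality. For the first, rescale $X$ so that $\delta=1$.

**First case:** $G$ fixes a point of $\partial X$. Apply the second inequality to the Busemann quasimorphism of (H3).

**Second case:** $G$ fixes no point of $\partial X$. We use a coarse form of Serre's Helly argument for trees.

For $U,V\in\mathcal U$, the group $\langle G_U,G_V\rangle$ has bounded orbits. If $U\cup V$ lies in an annulus, this is Lemma 13. Otherwise $G_U$ and $G_V$ commute, and each has bounded orbits. By (H1), there is a point $x_{UV}=x_{VU}$ moved by at most $c$ by all of $G_U\cup G_V$.

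Join one of these points to all the others by geodesics. By Gromov's tree approximation lemma, the union of these geodesics maps onto a finite tree, with distances changed by at most a constant depending on $N$. Let $T_U$ be the subtree spanned by the images of the points $x_{UV}$, for $V\in\mathcal U$. These subtrees meet pairwise, so they have a common point. Let $x\in X$ be a preimage of it.

For each $U$, the point $x$ is then within a bounded distance of some geodesic $[x_{UV},x_{UW}]$. Each element of $G_U$ moves both endpoints of this geodesic by at most $c$. By thinness of quadrilaterals, it moves every point of the geodesic by a bounded amount.

So every generator moves $x$ by at most some $C(N)$. Therefore $d_X(x,f^nx)\le C(N)|f^n|_{\mathcal U}$. ∎

It remains to prove $2\Rightarrow3$. If condition 3 fails, Theorem 4 shows that the hypothesis of the next proposition holds.

**Proposition 14.** *Let $g\ge 2$. Suppose that no two geodesics of $\bigcup_\mu\Lambda_\mu$ cross, where $\mu$ runs over the ergodic measures of positive speed. Then $\vartheta_*(f)=0$.*

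*Proof.* By (2.1), we may assume that such measures exist. The closure of the union of these geodesics is a geodesic lamination $\mathcal L$. Write $L_m$ for the $m$-length of geodesic currents, which is linear and continuous [Bon].

**Claim.** *For each $m$ and each ergodic $\mu$ of positive speed, there is a transverse measure $\lambda$ on $\mathcal L$ such that $L_{m_0}(\lambda)=1$ and $\vartheta_m(\mu)=\vartheta_{m_0}(\mu)L_m(\lambda)$.*

We first explain why this suffices. Up to scaling, $\mathcal L$ carries finitely many ergodic transverse measures. Normalize each to have $m_0$-length 1, and let $\bar\lambda$ be their sum. The claim and (2.1) give
$$\vartheta_m(f)\le\vartheta_{m_0}(f)\,L_m(\bar\lambda).$$
The extremal length of $\bar\lambda$ tends to zero along the Teichmüller ray that $\bar\lambda$ determines, and
$$L_m(\bar\lambda)^2\le 2\pi|\chi(S)|\operatorname{Ext}_m(\bar\lambda);$$
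see [Ker]. Hence $\inf_mL_m(\bar\lambda)=0$, and $\vartheta_*(f)=0$.

*Proof of the claim.* For typical $x$, let $v(x)\in T^1S$ be the tangent vector to the tracking geodesic at the orthogonal projection of $\tilde x$. The map $v$ is measurable. The vector $v(f^n(x))$ is obtained from $v(x)$ by the geodesic flow for time $n\vartheta_{m_0}(\mu)+o(n)$.

By Poincaré recurrence, a typical tracking geodesic $\gamma$ therefore satisfies $\dot\gamma(t_j)\to\dot\gamma(0)$ for some sequence $t_j\to\infty$. Since $m$ and $m_0$ are bi-Lipschitz, the tracking property also gives
$$\lim_{t\to\infty}\frac{d_m(\tilde\gamma(0),\tilde\gamma(t))}{t}=\frac{\vartheta_m(\mu)}{\vartheta_{m_0}(\mu)}.\tag{5.1}$$

The Anosov closing lemma provides closed geodesics $c_j$ that shadow $\gamma|_{[0,t_j]}$, with error tending to zero. After extraction, the currents $c_j/t_j$ converge to a current $\lambda$ of $m_0$-length 1 supported on $\mathcal L$. Such a current is a transverse measure on $\mathcal L$.

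The deck transformation associated with $c_j$ sends $\tilde\gamma(0)$ close to $\tilde\gamma(t_j)$, and its $m_0$-axis passes close to $\tilde\gamma(0)$. By the Morse lemma, its $m$-axis passes within a bounded distance of $\tilde\gamma(0)$. So
$$d_m(\tilde\gamma(0),\tilde\gamma(t_j))=L_m(c_j)+O(1).$$
Dividing by $t_j$ shows that the limit in (5.1) equals $L_m(\lambda)$. ∎

Theorem A is now proved.

**Remark 15.** Let $g\geq 2$. By Theorem 4, Proposition 14 applies whenever $f$ has zero topological entropy. By Theorem B, such a map is loxodromic for no hyperbolic action of $G$, and every homogeneous quasimorphism of $G$ vanishes on it.

## 6. Only the torus has a universal action

We prove Theorem C.

**First case:** $S=\mathbb T^2$. Let $\rho(f)$ be the rotation set of a lift of $f$. We show that there is a universal constant $C$ such that
$$\tau_X(f)\le C\,\delta\,\operatorname{diam}\varphi(\rho(f))\tag{6.1}$$
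for every hyperbolic action and every primitive integral linear form $\varphi$. The use of crossing numbers in cyclic covers, followed by Dirichlet approximation, is as in [BHMMW] and [GM2, Section 5].

Choose integral coordinates in which $\varphi$ is the first coordinate. Let $\mathcal U$ consist of the four annuli $U_j=I_j\times\mathbb S^1$, where $I_j$ is the open arc of length $1/3$ centred at $j/4$. This cover is admissible. Put $\alpha=\{0\}\times\mathbb S^1$ and $W=\mathbb T^2\setminus \alpha$.

The following elements of $G$ have $\mathcal U$-length bounded by a universal constant $K_0$.

- *Horizontal maps $(x,y)\mapsto(\psi(x),y)$.* This follows from Theorem 5.
- *Elements of $G_W$.* They are conjugate into $G_{U_0}$ by horizontal maps.
- *Maps $h$ with $h(\alpha)=\alpha$.* Such a map agrees near $\alpha$ with some $h_1\in G_{U_0}$. Then $h_1^{-1}h$ is compactly supported in $W$. It belongs to $G_W$, because a nonzero power of a Dehn twist is not isotopic to the identity on $\mathbb T^2$.
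- *Maps $h$ with $h(\alpha)\cap \alpha=\emptyset$.* An element of $G_W$ carries $h(\alpha)$ to $\{1/2\}\times\mathbb S^1$, and a horizontal map then carries it to $\alpha$.

Suppose that a lift of $f^n(\alpha)$ to $\mathbb R\times\mathbb S^1$ meets $k_n$ lifts of $\alpha$. The proof of [BHMMW, Lemma 4.5] joins $\alpha$ to $f^n(\alpha)$ in at most $k_n+1$ steps, through curves isotopic to $\alpha$, with consecutive curves disjoint.

Write these curves as $h_i(\alpha)$ with $h_i\in G$, starting from the identity and ending with $f^n$. Each $h_i^{-1}h_{i+1}$ is of the last type above, so $|f^n|_{\mathcal U}\le K_0(k_n+1)$. By definition of the rotation set,
$$k_n\le n\operatorname{diam}\varphi(\rho(f))+o(n).$$
Proposition 11 now gives (6.1).

If $\rho(f)$ has empty interior, it is a segment or a point. Dirichlet's theorem then provides forms $\varphi$ for which $\operatorname{diam}\varphi(\rho(f))$ is arbitrarily small, so $\tau_X(f)=0$. Every generalized loxodromic therefore has a rotation set with nonempty interior. By Theorem 2, it is loxodromic on $C^\dagger(\mathbb T^2)$.

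**Second case:** $g\ge2$. Suppose that an action on $X$ is universal. Let $Y,Y'$ be disjoint open one-holed tori in $S$. By Example 3, the group $G_{Y'}$ contains an element that is loxodromic on $X$. The group $G_Y$ commutes with it, and so fixes its attracting point.

Let $\beta$ be the Busemann quasimorphism of $G_Y$, so that $|\beta|=\tau_X$. For $a,b\in G_Y$ and $n\ge1$, Theorem B gives
$$|\beta(a)-\beta(b)|\le\frac{D(\beta)+C\delta\,\|a^{-n}b^n\|_{m_0}}{n}.$$
Hence $\beta$ is continuous.

Choose $w\in\pi_1(Y)$ whose closed geodesic crosses itself. By pushing two points of $Y$, we obtain $h\in G_Y$ and points $\tilde x,\tilde y$ in the universal cover of $Y$ with
$$\tilde h(\tilde x)=w\tilde x,\qquad\tilde h(\tilde y)=w^{-1}\tilde y.$$
Take $\sigma\in G_Y$ with $\tilde\sigma(\tilde y)=\tilde x$, and put $h'=\sigma h^{-1}\sigma^{-1}$. Then $\tilde h'(\tilde x)=w\tilde x$.

By the Birman exact sequence, $h$ and $h'$ are joined in $G_Y$ by a path $(h_t)$ of maps fixing $x$. Along this path $\tilde h_t(\tilde x)=w\tilde x$, so every $h_t$ is a generalized loxodromic by Theorem A.

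However, $\beta(h')=-\beta(h)$. So $\beta(h_t)=0$ for some $t$, and this $h_t$ is not loxodromic on $X$. This contradicts universality. ∎

## References

- [ABO] C. Abbott, S. Balasubramanya, D. Osin, *Hyperbolic structures on groups*, Algebr. Geom. Topol. 19 (2019).
- [BFG] S. Balasubramanya, F. Fournier-Facio, A. Genevois, *Property (NL) for group actions on hyperbolic spaces*, with an appendix by A. Sisto.
- [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
- [BHMMW] J. Bowden, S. Hensel, K. Mann, E. Militon, R. Webb, *Rotation sets and actions on curves*, Adv. Math. 408 (2022).
- [BHW] J. Bowden, S. Hensel, R. Webb, *Quasi-morphisms on surface diffeomorphism groups*, J. Amer. Math. Soc. 35 (2022).
- [BIP] D. Burago, S. Ivanov, L. Polterovich, *Conjugation-invariant norms on groups of geometric origin*, Adv. Stud. Pure Math. 52 (2008).
- [Bon] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).
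- [Bus] P. Buser, *Geometry and spectra of compact Riemann surfaces*, Birkhäuser, 1992.
- [CCMT] P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, *Amenable hyperbolic groups*, J. Eur. Math. Soc. 17 (2015).
- [Eps] D. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966).
- [GGL] A. García-Sassi, P.-A. Guihéneuf, P. Lessa, *Geodesic tracking and the shape of ergodic rotation sets*, arXiv:2312.06249.
- [GM1] P.-A. Guihéneuf, E. Militon, *Homotopic rotation sets for higher genus surfaces*, arXiv:2201.08593.
- [GM2] P.-A. Guihéneuf, E. Militon, *Hyperbolic isometries of the fine curve graph of higher genus surfaces*, arXiv preprint, 2023.
- [Gro] M. Gromov, *Hyperbolic groups*, in Essays in group theory, Springer, 1987.
- [HS] J. Hass, P. Scott, *Shortening curves on surfaces*, Topology 33 (1994).
- [JL] Y. Jia, Y. Long, *Fine projection complex and subsurface homeomorphisms with positive stable commutator length*, arXiv:2604.12974.
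- [Ker] S. Kerckhoff, *The asymptotic geometry of Teichmüller space*, Topology 19 (1980).
- [Kot] D. Kotschick, *Stable length in stable groups*, Adv. Stud. Pure Math. 52 (2008).
- [Mil] E. Militon, *Distortion elements for surface homeomorphisms*, Geom. Topol. 18 (2014).
- [MR] K. Mann, C. Rosendal, *Large-scale geometry of homeomorphism groups*, Ergodic Theory Dynam. Systems 38 (2018).
- [MZ] M. Misiurewicz, K. Ziemian, *Rotation sets for maps of tori*, J. London Math. Soc. 40 (1989).
- [Osi] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
- [Sch] S. Schreiber, *On growth rates of subadditive functions for semiflows*, J. Differential Equations 148 (1998).
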